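\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}(n)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FB}{\mathfrak{F}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the regularity of flat free boundaries in one-phase
problems with non-homogeneous degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Silva, Rampasso, Ricarte and Vivas proved that flat free boundaries are
$C^{1,\beta}$ in one-phase problems for doubly degenerate fully nonlinear
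operators, modelled on
\[
\left[|\nabla u|^p+\mathfrak{a}(x)|\nabla u|^q\right]\Delta u .
\]
We give a short proof of their theorem. It needs no Harnack inequality for the
degenerate equation or for the free boundary problem, and no interior gradient
estimate. The degeneracy is handled by one doubling of variables, with a modulus
whose slope jumps over the degenerate gradients. The free boundary is handled by
showing that two half-relaxed limits agree.
\end{abstract}

\noindent{\bf Keywords}: Flat free boundaries, degenerate elliptic operators,
Ishii--Lions method, half-relaxed limits.

\smallskip
\noindent{\bf MSC2020}: 35R35, 35J70, 35D40, 35B65.

\section{Introduction}

This note concerns non-negative viscosity solutions, in a domain
$\Omega\subset\R^n$, of the one-phase problem
\begin{equation}\label{P}
\left\{
\begin{array}{rclcl}
\mathcal{H}(x,\nabla u)F(x,D^2u)&=&f(x)&\text{in}&\{u>0\},\\
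|\nabla u|&=&\Q(x)&\text{on}&\FB(u):=\partial\{u>0\}\cap\Omega .
\end{array}\right.
\end{equation}
Here $F$ is uniformly elliptic and $\mathcal{H}(x,\xi)$ vanishes at $\xi=0$.
The central result of da Silva, Rampasso, Ricarte and Vivas
\cite[Theorem 1.3]{SRRV} says that $\FB(u)$ is $C^{1,\beta}$ when $u$ is close
to $x_n^+$. Our purpose is to prove that theorem by simpler means. The closest
earlier work falls into three groups.

\begin{enumerate}
\item \textit{Uniformly elliptic free boundary problems.} The theory starts with
Alt and Caffarelli \cite{AC81} and Caffarelli \cite{Caf87,Caf89}. De Silva
\cite{DeS11}, inspired by Savin \cite{Sav07}, found the argument that is now
standard. A Harnack type inequality at the free boundary is iterated to get
compactness, the limit solves a Neumann problem, and the regularity of the limit
improves the flatness. Fully nonlinear operators are treated in
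\cite{DFS15,CV25}.

\item \textit{Degenerate free boundary problems.} De Silva's scheme was adapted
by Leit\~ao and Ricarte \cite{LR18} to a single power degeneracy, by Ferrari and
Lederman \cite{FL21} to the $p(x)$-Laplacian, and in \cite{SRRV} to \eqref{P}.

\item \textit{Interior estimates.} Imbert and Silvestre \cite{IS13} obtained a
modulus of continuity for solutions of $|\xi+\nabla w|^pF(D^2w)=f$ that is
uniform in $\xi$. They use the Ishii--Lions method \cite{IL90} for large $\xi$
and a Harnack inequality for small $\xi$. Interior gradient estimates for the
equation in \eqref{P} are proved in \cite{DeF21,daSR20}.
\end{enumerate}

\subsection{Assumptions and statement of the theorem}

Let $\mathscr{P}^{\pm}$ be the Pucci operators with constants
$0<\lambda\le\Lambda$, and let $\|X\|$ be the operator norm. For all
$x,y\in\Omega$, $\xi\in\R^n$ and $X,Y\in\Sym$ we assume the following.

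\begin{itemize}
\item[(A0)] ({\bf Normalization}) $F(x,0)=0$.
\item[(A1)] ({\bf Ellipticity})
$\mathscr{P}^-(X-Y)\le F(x,X)-F(x,Y)\le\mathscr{P}^+(X-Y)$.
\item[(A2)] ({\bf Coefficients})
$|F(x,X)-F(y,X)|\le\|F\|_{C^\omega(\Omega)}\,\omega(|x-y|)\|X\|$, where $\omega$
is a fixed non-decreasing modulus of continuity and $\|F\|_{C^\omega(\Omega)}$
denotes the best constant.
\item[(A3)] ({\bf Degeneracy}) $\mathcal{H}(x,\xi)\ge L_1|\xi|^p$, where $L_1>0$
and $p\ge0$.
\end{itemize}

In \cite{SRRV} the function $\mathcal{H}$ is continuous in $x$ and comparable to
$|\xi|^p+\mathfrak{a}(x)|\xi|^q$, with $0<p\le q$ and $\mathfrak{a}\ge0$. This
implies (A3). Below, $\alpha_0=\alpha_0(n,\lambda,\Lambda)$ is the exponent for
the Neumann problem in Theorem \ref{MS}.

\begin{theorem}[{\bf Flatness implies $C^{1,\beta}$}]\label{main}
Let $\alpha\in(0,1]$ and $\beta\in(0,\alpha_0)\cap(0,\alpha]$. There are
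$\teps,C>0$, depending only on $n,\lambda,\Lambda,L_1,p,\alpha,\beta$ and
$\omega(1)$, with the following property. Let $u$ be a viscosity solution of
\eqref{P} in $B_1$ under {\rm(A0)--(A3)}, with $0\in\FB(u)$ and $\Q(0)=1$.
Suppose that
\[
(x_n-\teps)^+\le u(x)\le(x_n+\teps)^+\quad\text{in }B_1
\]
and
\[
\max\left\{\|f\|_{L^\infty(B_1)},\ [\Q]_{C^{0,\alpha}(B_1)},\
\|F\|_{C^\omega(B_1)}\right\}\le\teps .
\]
Then $\FB(u)\cap\{|x'|<1/2\}$ is a graph $x_n=g(x')$ with
$\|g\|_{C^{1,\beta}}\le C\teps$. In particular, $\FB(u)$ is $C^{1,\beta}$ in
$B_{1/2}$.
\end{theorem}

\subsection{Obstacles and strategy of the proof}

As in \cite{DeS11}, the issue is the compactness of $v=(u-x_n)/\eps$ when the
flatness $\eps$ tends to zero. The route taken in \cite{SRRV} starts from the ABP
estimate, the interior $C^{1,\beta}$ theory of \cite{DeF21,daSR20}, and a
degenerate Harnack inequality derived from \cite{I11,IS16}. These give a Harnack
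type inequality at the free boundary, proved separately for small and large
gradients, which is then iterated down to scale $\eps$. We replace this whole
chain by two observations.

\begin{enumerate}
\item {\bf The degenerate gradients can be skipped.} The equation for $v$ is
uniformly elliptic unless $|\nabla v|\in[R,3R]$, where $R=1/(2\eps)$. In the
Ishii--Lions method with a modulus $\sigma(t)$, the test gradients have length
about $\sigma'(t)$. A Lipschitz modulus, as in \cite{IS13}, keeps them below $R$,
but is not concave enough to absorb merely continuous coefficients. The modulus
$\sqrt t$ is concave enough, but its slope runs through $[R,3R]$. We use the
minimum of two square roots, whose slope jumps over that interval. The corner
costs nothing, since only one branch is ever differentiated.

\item {\bf No uniform estimate is needed at the free boundary.} We let
$\eps\to0$ first, using the half-relaxed limits of Barles and Perthame
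\cite{BP87}. These are a subsolution and a supersolution of the Neumann problem,
and they agree in the open half-ball by the first observation. One comparison
with Hopf's barrier shows that they agree on its flat side too. At that stage
there is no free boundary, no degeneracy and no error term, and nothing has to be
iterated.
\end{enumerate}

The linearization, the passage to the Neumann condition and the final iteration
are De Silva's, and she uses the same radial barrier in her Harnack inequality.
The matrix computation in Section \ref{holder} is that of Ishii and Lions. To our
knowledge, what is new is the choice of modulus and the replacement of the
Harnack type inequality by the equality of the relaxed limits.

Two results are quoted: the theorem on sums, and the $C^{1,\alpha_0}$ estimate
for the uniformly elliptic, constant coefficient Neumann problem in a half-ball.
The second rests on Krylov--Safonov theory and plays the same role in
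\cite{SRRV}.

\subsection{Extensions and comments}

\begin{enumerate}
\item {\bf Other degeneracy laws.} Assumption (A3) serves only to bound
$\mathcal{H}$ from below on $\{|\xi|>1/4\}$. The proof therefore covers sums of
any number of phases, and bounded variable exponents $p(x)\ge0$. It does not
cover laws that decay as $|\xi|\to\infty$.

\item {\bf Rough coefficients.} Assumption (A2) serves only to make the
oscillation of the coefficients smaller than a fixed constant. That oscillation
need not decay with the flatness. For linear equations this was remarked in
\cite{DeS11}.

\item {\bf Scope.} The paper \cite{SRRV} also contains Lipschitz and
non-degeneracy estimates, and applies the flatness theorem to Lipschitz free
boundaries by blow-up. We neither use nor reprove those results.
\end{enumerate}

Section \ref{prelim} contains the definitions and the two quoted results. Section
\ref{holder} proves the interior estimate, Section \ref{improvement} the
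improvement of flatness, and Section \ref{final} the theorem.

\section{Preliminaries and auxiliary results}\label{prelim}

Test functions are $C^2$ near the contact point, and touching is local. We write
$x=(x',x_n)$, $B_\rho^+=B_\rho\cap\{x_n>0\}$ and $\Upsilon=B_1\cap\{x_n=0\}$.

\begin{definition}\label{visc}
A non-negative $u\in C(\Omega)$ is a viscosity solution of \eqref{P} if:
\begin{itemize}
\item[(F1)] whenever $\phi$ touches $u$ from above (resp.\ below) at
$x\in\{u>0\}$, we have $\mathcal{H}(x,\nabla\phi(x))F(x,D^2\phi(x))\ge f(x)$
(resp.\ $\le f(x)$);
\item[(F2)] whenever $\phi^+$ touches $u$ from above (resp.\ below) at
$x\in\FB(u)$ and $\nabla\phi(x)\ne0$, we have $|\nabla\phi(x)|\ge\Q(x)$ (resp.\
$\le\Q(x)$).
\end{itemize}
\end{definition}

Condition (F2) is that of \cite{DeS11}, and we only use it when $\phi(x)=0$. In
\cite{SRRV} it is printed with $\phi$ for $\phi^+$. The positive part must be
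understood there, since otherwise no admissible function touches from above.

Call $G:\Sym\to\R$ \emph{elliptic} if it satisfies (A0) and (A1). In that case so
does $sG(\cdot/s)$ for every $s\ne0$. Given an open set $\mathcal{O}\subset\R^n$,
we say that a continuous function $w$ satisfies
\[
|G(D^2w)|\le\eta+\theta\|D^2w\|\quad\text{where }\nabla w\in\mathcal{O}
\]
if $G(D^2\phi)\ge-\eta-\theta\|D^2\phi\|$ (resp.\
$G(D^2\phi)\le\eta+\theta\|D^2\phi\|$) at every point where $\phi$ touches $w$
from above (resp.\ below) with $\nabla\phi\in\mathcal{O}$. As $\mathcal{O}$ is
open, these inequalities extend to the elements of the closed semijets
$\overline J^{2,\pm}w$ of \cite{CIL92} whose gradient lies in $\mathcal{O}$.

The next definition records all that we shall use of \eqref{P}.

\begin{definition}
The class $\mathcal{S}(\eta,\theta)$ consists of the non-negative $u\in C(B_1)$
with $0\in\FB(u)$ such that, for some elliptic $G$,
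\[
\left\{
\begin{array}{ll}
|G(D^2u)|\le\eta+\theta\|D^2u\|&\text{in }\{u>0\},\text{ where }|\nabla u|>1/2,\\[2pt]
1-\eta\le|\nabla u|\le1+\eta&\text{on }\FB(u),\text{ in the sense of (F2)}.
\end{array}\right.
\]
We call $u$ \emph{$\eps$-flat in the direction} $\nu\in\mathbb{S}^{n-1}$ if
$(x\cdot\nu-\eps)^+\le u\le(x\cdot\nu+\eps)^+$ in $B_1$. Equivalently,
\begin{equation}\label{flat}
u\ge x\cdot\nu-\eps\ \text{ in }B_1,\qquad
u\le x\cdot\nu+\eps\ \text{ in }\{u>0\}\cup\FB(u).
\end{equation}
\end{definition}

The limiting problem will be
\begin{equation}\label{N}
G(D^2v)=0\ \text{ in }B_1^+,\qquad\partial_nv=0\ \text{ on }\Upsilon .
\end{equation}
An upper semicontinuous $v$ on $B_1^+\cup\Upsilon$ is a subsolution of \eqref{N}
if, at each local maximum point $z$ of $v-\phi$, we have $G(D^2\phi(z))\ge0$ when
$z\in B_1^+$ and $\partial_n\phi(z)\ge0$ when $z\in\Upsilon$. Supersolutions are
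defined symmetrically, and a solution is a continuous function that is both.

\begin{theorem}[{\bf Neumann problem}, {\cite[Theorem 6.1]{MS06}}; see also
{\cite[Theorem 1.2]{LZ18}}]\label{MS}
There are $\alpha_0\in(0,1)$ and $C_0>0$, depending only on $n,\lambda,\Lambda$,
such that every solution $v$ of \eqref{N} with $G$ elliptic and $|v|\le1$
satisfies $\|v\|_{C^{1,\alpha_0}(\overline{B^+_{1/2}})}\le C_0$.
\end{theorem}

For such $v$, the number $s=\partial_nv(0)$ is zero. Indeed, if $s>0$ and $T$ is
large, then $v-\frac s2x_n+T|x|^2$ has a local minimum near $0$. This function
increases strictly in $x_n$ near $0$, so the minimum lies on $\Upsilon$, against
the definition. The case $s<0$ is symmetric.

We use the theorem on sums in the following form, obtained by setting its free
parameter equal to $1/(2\mu)$.

\begin{theorem}[{\bf Theorem on sums}, {\cite[Theorem 3.2]{CIL92}}]\label{sums}
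Let $w_1,w_2\in C(B_1)$, and suppose that $w_1(x)-w_2(y)-\varphi(x-y)$ has a
local maximum at $(\bar x,\bar y)$, with $\varphi$ of class $C^2$ near
$\bar x-\bar y$. Let $\xi$ and $Z$ be the gradient and Hessian of $\varphi$ at
that point, and assume $\mu:=\|Z\|>0$. Then there are
$(\xi,X)\in\overline J^{2,+}w_1(\bar x)$ and
$(\xi,Y)\in\overline J^{2,-}w_2(\bar y)$ such that
\begin{equation}\label{matrix}
-4\mu\,\Id\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}
\le\begin{pmatrix}W&-W\\-W&W\end{pmatrix},\qquad W:=Z+\frac{Z^2}{\mu}.
\end{equation}
\end{theorem}

\section{An interior H\"older estimate}\label{holder}

The point of the next lemma is that its constant does not depend on $R$.

\begin{lemma}[{\bf Skipping an annulus of gradients}]\label{IL}
Let $G$ be elliptic and $R>0$. Suppose that $w\in C(\overline B_1)$, $|w|\le1$
and
\[
|G(D^2w)|\le1+\tfrac{\lambda}{16}\|D^2w\|\quad\text{in }B_1,
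\text{ where }|\nabla w|\notin[R,3R].
\]
Then $|w(x)-w(0)|\le C_1|x|^{1/2}$ in $\overline B_1$, with
$C_1=C_1(n,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
For $L\ge12$ set
\[
\sigma(t):=\min\Big\{9L\sqrt t,\ L\sqrt t+\frac{8L^2}{R}\Big\},\qquad
\Phi(x,y):=w(x)-w(y)-\sigma(|x-y|)-8|y|^2 .
\]
We claim that $\Phi\le0$ on $\overline B_1\times\overline B_1$ if
$L=L(n,\lambda,\Lambda)$ is large. Taking $y=0$, and doing the same for $-w$,
then gives the lemma with $C_1=9L$.

Suppose that $\Phi$ has a positive maximum at $(\bar x,\bar y)$. Then
$t:=|\bar x-\bar y|>0$ and $L\sqrt t+8|\bar y|^2<2$. Thus $|\bar y|<1/2$ and
$\sqrt t<2/L$, so both points lie in $B_1$. Choose a branch of $\sigma$ that
attains the minimum at $t$, and let $K\in\{9L,L\}$ be its coefficient. This
branch lies above $\sigma$ and equals it at $t$. Hence $(\bar x,\bar y)$ also
maximizes
\[
w(x)-\big(w(y)+8|y|^2\big)-K|x-y|^{1/2}.
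\]
With $e:=(\bar x-\bar y)/t$, we apply Theorem \ref{sums}, in which
\[
\xi=\frac{K}{2\sqrt t}\,e,\qquad Z=\mu\Big(\Id-\frac32\,e\otimes e\Big),\qquad
\mu=\frac{|\xi|}{t}\ge|\xi|\ge\frac{L^2}{4}.
\]
It gives $(\xi,X)\in\overline J^{2,+}w(\bar x)$ and
$(\xi-16\bar y,\,Y-16\,\Id)\in\overline J^{2,-}w(\bar y)$.

Both gradients avoid the annulus. If $K=9L$, then $\sqrt t\le L/R$ and
$|\xi|\ge9R/2$. If $K=L$, then $\sqrt t\ge L/R$ and $|\xi|\le R/2$. Since
$|16\bar y|<8<|\xi|/4$, the two lengths are both larger than $3R$ or both smaller
than $R$.

The matrix $W$ has eigenvalue $-\mu/4$ on $e$ and $2\mu$ on $e^\perp$, so
\eqref{matrix} gives $\|X\|,\|Y\|\le4\mu$. Testing \eqref{matrix} on the vectors
$(h,h)$ and $(e,-e)$ gives $X-Y\le0$ and $(X-Y)e\cdot e\le-\mu$. Thus
$\mathscr{P}^+(X-Y)\le-\lambda\mu$, and the two viscosity inequalities yield
\[
-2-\frac{\lambda}{16}(8\mu+16)\le G(X)-G(Y-16\,\Id)\le-\lambda\mu+16n\Lambda .
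\]
Therefore $\lambda L^2/8\le\lambda\mu/2\le2+\lambda+16n\Lambda$, which is false
for large $L$.
\end{proof}

\section{Improvement of flatness}\label{improvement}

Given $\beta\in(0,\alpha_0)$, fix $r\in(0,1/2]$ such that
$C_0r^{\alpha_0}\le r^\beta/4$.

\begin{lemma}[{\bf Improvement of flatness}]\label{imp}
There is $\delta=\delta(n,\lambda,\Lambda,\beta)\in(0,1]$ with the following
property. If $0<\eps\le\delta$ and $u\in\mathcal{S}(\delta\eps,\delta)$ is
$\eps$-flat in a direction $\nu$, then $u(r\,\cdot)/r$ is $r^\beta\eps$-flat in a
direction $\tilde\nu$ with $|\tilde\nu-\nu|\le2C_0\eps$.
\end{lemma}

\begin{proof}
Suppose not. After rotations, there are $0<\eps_k\le\delta_k\to0$ and functions
$u_k\in\mathcal{S}(\delta_k\eps_k,\delta_k)$, with operators $G_k$, that are
$\eps_k$-flat in the direction $e_n$ and violate the conclusion. Elliptic
operators are uniformly Lipschitz. So, along a subsequence,
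$\eps_k^{-1}G_k(\eps_k\,\cdot)$ converges locally uniformly to an elliptic $G$.
Put
\[
v_k:=\frac{u_k-x_n}{\eps_k}\ \text{ in }B_1,\qquad D_k:=\{u_k>0\}\cup\FB(u_k).
\]
By \eqref{flat}, $v_k\ge-1$ in $B_1$ and $v_k\le1$ in $D_k$. In particular
$u_k>0$ where $x_n>\eps_k$, while $D_k\subset\{x_n\ge-\eps_k\}$ and
$\FB(u_k)\subset\{|x_n|\le\eps_k\}$. Define the half-relaxed limits
\[
\ov(x):=\limsup_{\substack{k\to\infty,\ y\to x\\ y\in D_k}}v_k(y),\qquad
\uv(x):=\liminf_{\substack{k\to\infty,\ y\to x\\ y\in B_1}}v_k(y).
\]
They are upper and lower semicontinuous, respectively. On $B_1^+\cup\Upsilon$ we
have $-1\le\uv\le\ov\le1$. Where $x_n<0$ we have $\ov=-\infty$ and $\uv=+\infty$.

\medskip
{\bf Step 1 - Interior convergence.} Let $\overline B_\rho(y)\subset B_1^+$ and
$w(x):=v_k(y+\rho x)$. A test gradient $\xi$ for $w$ corresponds to the test
gradient $e_n+\eps_k\xi/\rho$ for $u_k$. The latter has length larger than $1/2$
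if $|\xi|\notin[R,3R]$, where $R:=\rho/(2\eps_k)$. So for large $k$, Lemma
\ref{IL} applies to $w$, with the operator $sG_k(\cdot/s)$, $s=\rho^2/\eps_k$. It
gives
\begin{equation}\label{hol}
|v_k(x)-v_k(y)|\le C_1\big(|x-y|/\rho\big)^{1/2}\quad\text{for }
x\in\overline B_\rho(y).
\end{equation}
By Arzel\`a--Ascoli, we may assume that the subsequence was chosen so that $v_k$
converges locally uniformly in $B_1^+$. Its limit $v$ satisfies \eqref{hol}, and
$\ov=\uv=v$ in $B_1^+$.

\medskip
{\bf Step 2 - The limiting problem.} We show that $\ov$ is a subsolution and
$\uv$ a supersolution of \eqref{N}.

Let $\ov-\phi$ have a local maximum at $z\in B_1^+\cup\Upsilon$. Adding $|x-z|^4$
to $\phi$ makes it strict. Then, along a subsequence, $v_k-\phi$ has local maxima
relative to $D_k$ at points $x_k\to z$. Call the maximum values $c_k$, and set
\[
\psi_k:=x_n+\eps_k(\phi+c_k),\qquad\text{so that}\qquad
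|\nabla\psi_k(x_k)|=1+\eps_k\partial_n\phi(x_k)+O(\eps_k^2).
\]
Since $u_k=0$ outside $D_k$, the function $\psi_k^+$ touches $u_k$ from above at
$x_k$. If $u_k(x_k)>0$, then
$\eps_k^{-1}G_k(\eps_kD^2\phi(x_k))\ge-\delta_k-\delta_k\|D^2\phi(x_k)\|$. If
$x_k\in\FB(u_k)$, then $|\nabla\psi_k(x_k)|\ge1-\delta_k\eps_k$. In the limit,
\begin{equation}\label{alt}
G(D^2\phi(z))\ge0,\qquad\text{or}\qquad z\in\Upsilon\ \text{ and }\
\partial_n\phi(z)\ge0 .
\end{equation}
It remains to exclude that $z\in\Upsilon$ and $\partial_n\phi(z)=-2s<0$. In that
case $\phi+sx_n-Tx_n^2$ is also a test function at $z$, and for large $T$ it
violates both alternatives in \eqref{alt}.

For $\uv$ we take local minima $x_k$ of $v_k-\phi$ relative to $B_1$. Now
$\psi_k$, and hence $\psi_k^+$, touches $u_k$ from below at $x_k$. Since
$\nabla\psi_k(x_k)\neq0$, the point $x_k$ is not in the open set
$B_1\setminus D_k$, where $u_k$ vanishes. So $x_k\in D_k$, and the argument above
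applies with the signs reversed.

\medskip
{\bf Step 3 - The two limits agree on $\Upsilon$.} Suppose that
$4d:=\ov(z)-\uv(z)>0$ at some $z\in\Upsilon$. Fix $\kappa\in(0,1/2)$ with
$C_1\sqrt{2\kappa}\le d$, and put $N:=n\Lambda/\lambda$ and
$\gamma:=d\kappa^N(1-2^{-N})$. By semicontinuity, there is $\rho>0$ such that
\[
\ov<\ov(z)+\gamma\quad\text{and}\quad\uv>\uv(z)-\gamma\quad\text{in }
\overline B_{3\rho}(z)\subset B_1 .
\]
Let $y:=z+\rho e_n$. Either $v(y)\le\ov(z)-2d$ or $v(y)\ge\uv(z)+2d$. Replacing
$(\ov,\uv,G)$ by $(-\uv,-\ov,-G(-\,\cdot))$ exchanges the two cases, so we assume
the first. Then \eqref{hol}, used in $B_{\rho/2}(y)$, gives $\ov\le\ov(z)-d$ in
$\overline B_{\kappa\rho}(y)$. Consider
\[
b(x):=d\Big(\frac{\kappa\rho}{|x-y|}\Big)^N\quad\text{on}\quad
\mathcal{A}:=\{\kappa\rho\le|x-y|\le2\rho,\ x_n\ge0\}.
\]
The function $\ov+b-\ov(z)$ equals $d\kappa^N$ at $z$. It is at most $0$ on the
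inner sphere, and less than $\gamma+d(\kappa/2)^N=d\kappa^N$ on the outer one.
Its maximum over $\mathcal{A}$ is therefore attained off both spheres, and Step 2
applies there with $\phi=-b$. But $\partial_n(-b)<0$ on $\Upsilon$. Also, the
eigenvalues of $D^2b$ are a positive multiple of $(N+1,-1,\dots,-1)$, so that
$G(-D^2b)\le-\mathscr{P}^-(D^2b)<0$. This is a contradiction.

\medskip
{\bf Step 4 - Conclusion.} By Steps 1--3, $v:=\ov=\uv$ is a continuous solution
of \eqref{N} with $|v|\le1$. Moreover $v(0)=0$, because $0\in D_k$ and
$v_k(0)=0$. By Theorem \ref{MS} and the choice of $r$, the vector
$\zeta:=\nabla v(0)$ satisfies $|\zeta|\le C_0$, $\zeta_n=0$ and
$|v-\zeta\cdot x|\le r^{1+\beta}/4$ in $\overline{B_r^+}$. Since $\overline B_r$
is compact, the definitions of $\uv$ and $\ov$ give, for large $k$,
\[
v_k\ge\zeta\cdot x-\tfrac12r^{1+\beta}\ \text{ in }B_r,\qquad
v_k\le\zeta\cdot x+\tfrac12r^{1+\beta}\ \text{ in }B_r\cap D_k .
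\]
As $\zeta_n=0$, the unit vector $\nu_k$ in the direction of $e_n+\eps_k\zeta$
equals $e_n+\eps_k\zeta+O(\eps_k^2)$. Hence, for large $k$, we have
$|\nu_k-e_n|\le2C_0\eps_k$ and
\[
u_k\ge x\cdot\nu_k-\eps_kr^{1+\beta}\ \text{ in }B_r,\qquad
u_k\le x\cdot\nu_k+\eps_kr^{1+\beta}\ \text{ in }B_r\cap D_k .
\]
By \eqref{flat}, $u_k$ satisfies the conclusion of the lemma, contrary to its
choice.
\end{proof}

\section{Regularity of the free boundary}\label{final}

It remains to iterate Lemma \ref{imp} at each free boundary point.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $r$ and $\delta$ be as in Section \ref{improvement}. Put
$A:=18+2(1+4^p/L_1)/\delta$, and take $\teps$ so small that $A\teps\le\delta$ and
$\omega(1)\teps\le\delta$. Fix $y\in\FB(u)\cap B_{3/4}$. Then $|y_n|\le\teps$ and
$|\Q(y)-1|\le\teps\le1/18$. For $j\ge0$ and $x\in B_1$ set
\[
\rho_j:=\frac{r^j}{4},\qquad\eps_j:=A\teps\,r^{j\beta},\qquad
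u_j(x):=\frac{u(y+\rho_jx)}{\Q(y)\rho_j}.
\]

{\bf Rescaling.} A test gradient for $u_j$ of length larger than $1/2$
corresponds to one for $u$ of length larger than $1/4$, for which
$\mathcal{H}\ge4^{-p}L_1$. We divide (F1) by $\mathcal{H}$ and freeze the
coefficients at $y$ by (A2). With $s:=\rho_j/\Q(y)\le2\rho_j$ and
$G:=sF(y,\cdot/s)$, we get
\[
|G(D^2u_j)|\le\frac{2\cdot4^p}{L_1}\,\teps\rho_j+\omega(1)\teps\,\|D^2u_j\|
\quad\text{in }\{u_j>0\},\text{ where }|\nabla u_j|>\tfrac12 .
\]
The free boundary datum of $u_j$ is $\Q(y+\rho_jx)/\Q(y)$, which differs from $1$
by at most $2\teps\rho_j^\alpha$. Since $\beta\le\alpha\le1$, it follows that
$u_j\in\mathcal{S}(\delta\eps_j,\delta)$ for every $j$.

\medskip
{\bf Iteration.} The function $\Q(y)u_0$ is $8\teps$-flat in the direction
$\nu_0:=e_n$. So $u_0$ is $18\teps$-flat, and hence $\eps_0$-flat, in that
direction. By Lemma \ref{imp} and induction, $u_j$ is $\eps_j$-flat in a
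direction $\nu_j$, with $|\nu_{j+1}-\nu_j|\le2C_0\eps_j$. Thus $\nu_j$ converges
to a unit vector $\nu(y)$, and $|\nu_j-\nu(y)|\le C\eps_j$. If $x\in\FB(u)$ and
$\rho_{j+1}\le|x-y|<\rho_j$, the flatness of $u_j$ gives
$|(x-y)\cdot\nu_j|\le\eps_j\rho_j$. Consequently
\begin{equation}\label{taylor}
|\nu(y)-e_n|\le C\teps,\qquad
|(x-y)\cdot\nu(y)|\le C\teps\,|x-y|^{1+\beta}\quad\text{for all }x\in\FB(u).
\end{equation}
For $|x-y|\ge1/4$, the second bound follows from the first and from
$|x_n-y_n|\le2\teps$.

\medskip
{\bf The graph.} Over each $x'$ with $|x'|<2/3$, flatness forces a free boundary
point. Every such point has $|x_n|\le\teps$ and so lies in $B_{3/4}$. After
decreasing $\teps$, \eqref{taylor} shows that any two of these points satisfy
$|x_n-y_n|\le\frac12|x-y|$. They therefore form the graph of a Lipschitz function
$g$ with $|g|\le\teps$. Dividing \eqref{taylor} by $\nu(y)\cdot e_n\ge1/2$, we
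see that $g$ is differentiable, that $|\nabla g|\le C\teps$, and that
\[
|g(x')-g(y')-\nabla g(y')\cdot(x'-y')|\le C\teps\,|x'-y'|^{1+\beta}
\quad\text{for }|x'|,|y'|<2/3 .
\]
Finally, let $|x'|,|y'|<1/2$. Comparing the expansions at $x'$ and at $y'$ on the
ball with centre $x'$ and radius $|x'-y'|/6$ gives
$|\nabla g(x')-\nabla g(y')|\le C\teps|x'-y'|^\beta$.
\end{proof}

\end{document}
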